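\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bE}{\mathbf E}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sech}{sech}

\title{\bf A variational characterization of solitons and radiation for the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-soliton profiles of the KdV equation are known to minimize one polynomial conservation law when the $n$ preceding ones are held fixed. We solve this variational problem for every $n$ and all values of the constraints. We determine the feasible constraints and the infimum, and characterize the minimizing sequences, which resolve into multi-solitons together with radiation at finitely many frequencies. When the infimum is attained, the excess over it is comparable to the squared distance from the set of minimizers. We also prove that, for every $n$, all $H^n$ solutions of the Euler--Lagrange equation are multi-soliton profiles.
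\end{abstract}

\section{Introduction}

The Korteweg--de Vries (KdV) equation has a sequence of polynomial conservation laws $E_0,E_1,E_2,\dots$. The problem of minimizing $E_n$ over $H^n(\R)$ with $E_0,\dots,E_{n-1}$ prescribed goes back to Lax's work \cite{L} on the equations satisfied by multi-soliton profiles. The case $n=1$ underlies the stability theory of Benjamin \cite{Be} and Bona \cite{Bo}, and can be solved globally by the method of Cazenave and Lions \cite{CL}. For general $n$, Maddocks and Sachs \cite{MS} showed that $n$-solitons are local minimizers, and deduced that they are stable.

Albert and Nguyen \cite{AN} treated the global problem for $n=2$. They proved that if the constraints are those of a 1-soliton or a 2-soliton, then all minimizing sequences converge to the corresponding set of profiles, and that for other nonzero constraints there is no minimizer. Their proof depends on the fact that, for $n=2$, multi-solitons are the only $H^n$ solutions of the Euler--Lagrange equation \cite{Al}.

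Laurens \cite{Lau} extended the characterization of multi-solitons to all $n$ by means of the Zakharov--Faddeev trace formulas. He also showed that when the constraints are met by a multi-soliton, but only by one with more than $n$ solitons, minimizing sequences split into several multi-solitons. For constraints met by no multi-soliton he treated the case $n=2$, describing the scattering data of Schwartz minimizing sequences. For $n\ge3$ such constraints were left untreated, and the feasible set was not determined. The classification of solutions of the Euler--Lagrange equation for $n\ge3$ is stated as an open problem in \cite{Al,AN,Lau}.

Here we settle these questions. Our main result, Theorem \ref{main}, covers every $n$ and every feasible constraint. To each constraint it associates a unique finite list of soliton speeds and radiation frequencies, singled out by a counting rule. This list determines the infimum and all the minimizing sequences. From $n=3$ on, solitons and radiation can be present together. In the cases where minimizers exist, we strengthen the convergence theorems of \cite{AN,Lau} to a two-sided quadratic estimate. It follows that multi-solitons are stable with a bound that is linear in the perturbation and uniform in the positions of the solitons. Uniform stability without a rate is due to Killip and Visan \cite{KV}. The Euler--Lagrange equation is solved for all $n$ in Theorem \ref{unique}.

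Several of our ideas have earlier sources. From \cite{AN} we take the plan of identifying the profiles of a minimizing sequence through the Euler--Lagrange equation. From \cite{Lau} we take the use of trace formulas, and the observation that radiation leads to a moment problem. Our index and our sign-change argument are modelled on the Markov--Krein theory of principal representations \cite{KS}. Alternating multiplicities are familiar from extremal problems for power sums \cite{U,Ko,ABDR}. The polynomial $F$ of Section \ref{sec:EL} is a standard tool in finite-gap theory \cite{GH}. The idea of proving stability by removing and restoring solitons was developed for the cubic Schr\"odinger equation by Mizumachi and Pelinovsky \cite{MP} and by Koch and Tataru \cite{KT}.

Section \ref{sec:main} contains the statements and an outline of the proof. In Section \ref{sec:EL} we solve the Euler--Lagrange equation, and in Section \ref{sec:prof} we collect the lemmas needed to extract profiles. Section \ref{sec:mom} solves a relaxed version of the problem, posed for measures. Section \ref{sec:add} gives the quantitative estimate, and Section \ref{sec:proof} completes the proofs.

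\bigskip
\noindent{\it Notation.} All function spaces consist of real-valued functions on $\R$, and $\hat u$ is the unitary Fourier transform. For $S\subset H^n$ we put $d(u,S)=\inf_{\psi\in S}\|u-\psi\|_{H^n}$. The unit point mass at $s$ is $\delta_s$. Weak convergence of measures is tested against bounded continuous functions. We write $X\lesssim Y$ if $X\le KY$, where $K$ depends only on quantities that have been fixed.

\section{Statement of main result}\label{sec:main}

We write the KdV equation as $u_t+u_{xxx}-6uu_x=0$ and put $L_u=-\partial_x^2+u$. Let $0<C_1<\dots<C_M$ and $\kappa_i=\sqrt{C_i}/2$. The {\it $M$-soliton profiles with speeds} $C=(C_1,\dots,C_M)$ are the functions
$$
\psi(x)=-2\frac{d^2}{dx^2}\log\det\left(\delta_{il}+\frac{e^{-\kappa_i(x-\gamma_i)-\kappa_l(x-\gamma_l)}}{\kappa_i+\kappa_l}\right)_{i,l=1}^M,\qquad \gamma\in\R^M.
$$
They form a set $S(C)$, which we take to be $\{0\}$ when $M=0$. A Schwartz function $u$ belongs to $S(C)$ if and only if its reflection coefficient vanishes and the negative eigenvalues of $L_u$ are the numbers $-C_i/4$; see \cite{DT}.

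The first three conservation laws are
$$
E_0=\int\tfrac12u^2,\qquad E_1=\int\left(\tfrac12u_x^2+u^3\right),\qquad E_2=\int\left(\tfrac12u_{xx}^2+5uu_x^2+\tfrac52u^4\right).
$$
Our $E_j$ is the $E_{j+1}$ of \cite{Lau} and, after a rescaling, the $E_{j+2}$ of \cite{AN}. We use three classical facts about these functionals (see \cite[Section 2]{Lau}, \cite{GH} and \cite{ZF}). First, $E_j(u)-\frac12\|u^{(j)}\|_{L^2}^2$ is a linear combination of integrals
\begin{equation}\label{mono}
\int u^{(\alpha_1)}\cdots u^{(\alpha_d)},\qquad d\ge3,\quad \alpha_i\le j-1,\quad \sum\alpha_i=2j+4-2d.
\end{equation}
Second, the gradients $\nabla E_j(u)$ are differential polynomials without constant term and, with the convention $\nabla E_{-1}=\frac12$,
\begin{equation}\label{lenard}
\partial_x\nabla E_{j+1}(u)=(-\partial_x^3+4u\partial_x+2u')\nabla E_j(u),\qquad j\ge-1.
\end{equation}
Third, if $u$ is Schwartz, with transmission coefficient $T$ (so $|T|\le1$ on $\R$) and finitely many negative eigenvalues $-C_i/4$, then
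\begin{equation}\label{ZF}
E_j(u)=\frac1\pi\int_\R(4\omega^2)^{j+1}\log\frac1{|T(\omega)|}\,d\omega+\frac{(-1)^j}{2j+3}\sum_iC_i^{j+3/2}.
\end{equation}

We shall read \eqref{ZF} as a formula for the moments of a single measure. For $C>0$ let $\tau_C$ be the measure $\frac12|\lambda|^{1/2}d\lambda$ on $(-C,0)$. Let $\cM$ be the set of finite measures on $\R$ of the form
$$
\sigma=\mu+\sum_i\tau_{C_i},
$$
where $\mu\ge0$ is carried by $[0,\infty)$. The list of {\it speeds} $C_i$ may be empty, finite or infinite, and may contain repetitions. Write $m_j(\sigma)=\int\lambda^j\,d\sigma$, and let $\cM_n$ be the set of $\sigma\in\cM$ with $\int|\lambda|^n\,d\sigma<\infty$. This set is closed under addition. For Schwartz $u$, let $\sigma_u$ have the speeds appearing in \eqref{ZF}, with $\mu$ the image of $\pi^{-1}4\omega^2\log|1/T|\,d\omega$ under $\omega\mapsto4\omega^2$. Then \eqref{ZF} becomes
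\begin{equation}\label{trace}
E_j(u)=m_j(\sigma_u),\qquad j\ge0.
\end{equation}

\begin{defn}
A {\rm configuration} is an element of $\cM$ with finitely many speeds whose part $\mu$ is a finite sum of point masses. It can be written in exactly one way as
\begin{equation}\label{config}
\sigma=\sum_{i=1}^pN_i\tau_{D_i}+\sum_{l=1}^qw_l\delta_{s_l},
\end{equation}
where $0\le s_1<\dots<s_q$, $w_l>0$, the $N_i$ are positive integers, and
$$
0<D_1\le D_2<D_3\le D_4<\cdots,\qquad N_i=1\ \text{ for odd }i.
$$
Its {\rm index} is $\ind\sigma=p+2q$. It is {\rm simple} if $q=0$ and no speed is repeated.
\end{defn}

To obtain \eqref{config}, take one copy of the smallest speed, then all remaining copies of the smallest speed left, and continue alternately. The simple configurations are the measures $\sigma_\psi$ of multi-soliton profiles $\psi$, and their index is the number of speeds.

Fix $n\ge1$, and write $\bE=(E_0,\dots,E_{n-1})$ and $\bm=(m_0,\dots,m_{n-1})$. The set of feasible constraints is $\Sigma_n=\bE(H^n)\subset\R^n$. It has the following parametrization.

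\begin{prop}\label{feas}
The map $\bm$ is one-to-one on the configurations of index at most $n$. A vector $e$ belongs to $\Sigma_n$ if and only if $e=\bm(\sigma)$ for a configuration $\sigma$ which either has index $n$, or is simple and has index less than $n$.
\end{prop}

For $e\in\Sigma_n$ we denote this configuration by $\sigma_e$, and define
$$
J(e)=\inf\{E_n(u):u\in H^n,\ \bE(u)=e\}.
$$
A {\it minimizer} for $J(e)$ is a function attaining the infimum. A {\it minimizing sequence} is a sequence $\{u_k\}$ in $H^n$ with $\bE(u_k)\to e$ and $E_n(u_k)\to J(e)$.

The next theorem solves the Euler--Lagrange equation for arbitrary multipliers.

\begin{thm}\label{unique}
Let $P(\lambda)=\sum_{j=0}^na_j\lambda^j$ be a real polynomial of degree $n\ge0$. If $u\in H^n$ satisfies $\sum_ja_j\nabla E_j(u)=0$ in the sense of distributions, then $u$ is an $M$-soliton profile whose speeds satisfy $P(-C_i)=0$. In particular $M\le n$.
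\end{thm}

\begin{cor}\label{minsol}
Every minimizer for $J(e)$ is an $M$-soliton profile with $0\le M\le n$.
\end{cor}

\begin{proof}
By the multiplier rule, $\nabla E_0,\dots,\nabla E_n$ are linearly dependent at a minimizer. Apply Theorem \ref{unique}.
\end{proof}

\begin{defn}\label{resolve}
A sequence $\{u_k\}$ in $H^n$ {\rm resolves into} the configuration \eqref{config} if every subsequence has a further subsequence of the form
$$
u_k=\sum_{i=1}^I\psi^i(\cdot-x_k^i)+r_k,\qquad I\ge0,
$$
where
\begin{enumerate}[(a)]
\item the $\psi^i$ are nonzero multi-soliton profiles whose speeds, taken together and with multiplicity, are the speeds of $\sigma$, and $|x_k^i-x_k^l|\to\infty$ for $i\ne l$;
\item $\|r_k\|_{L^\infty}\to0$, and for every continuous $f$ on $[0,\infty)$ with $|f(\lambda)|\lesssim(1+\lambda)^n$,
$$
\frac12\int_\R f(\xi^2)|\hat r_k(\xi)|^2\,d\xi\to\sum_{l=1}^qw_lf(s_l).
$$
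\end{enumerate}
\end{defn}

Thus $r_k$ is radiation of vanishing amplitude which carries an amount $w_l$ of $E_0$ at the frequencies $\pm\sqrt{s_l}$. If $q=0$, then (b) says that $r_k\to0$ in $H^n$.

\begin{thm}\label{main}
Let $n\ge1$ and $e\in\Sigma_n$.
\begin{enumerate}
\item We have $J(e)=m_n(\sigma_e)$. A sequence in $H^n$ is a minimizing sequence for $J(e)$ if and only if it resolves into $\sigma_e$.
\item If $\sigma_e$ is simple, with speeds $C$, then the set of minimizers is $S=S(C)$, and $d(u_k,S)\to0$ for every minimizing sequence. Moreover, there is $K=K(n,e)$ such that
\begin{equation}\label{sharp}
K^{-1}d(u,S)^2\le E_n(u)-J(e)\le K\,d(u,S)^2
\end{equation}
for all $u\in H^n$ with $\bE(u)=e$.
\item If $\sigma_e$ is not simple, then there is no minimizer.
\end{enumerate}
\end{thm}

Together with Theorem \ref{unique}, this shows that every constrained critical point is a global minimizer.

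The KdV equation is globally well posed in $H^n$, and its solutions conserve $E_0,\dots,E_n$ (see \cite{KPV}). We obtain the following stability results.

\begin{cor}\label{stab}
\begin{enumerate}
\item Let $S=S(C_1,\dots,C_M)$ with $M\le n$. There are $\delta,K>0$ such that every $H^n$ solution with $d(u(0),S)<\delta$ satisfies
$$
\sup_{t\in\R}d(u(t),S)\le K\,d(u(0),S).
$$
\item Let $\sigma$ be a configuration of index at most $n$, and let $u_k(t)$ be $H^n$ solutions. If $\{u_k(0)\}$ resolves into $\sigma$, then so does $\{u_k(t_k)\}$, for any sequence of times $t_k$.
\end{enumerate}
\end{cor}

{\it Remark.} For $n=2$ the configurations of index $n$ are $\tau_{D_1}+N\tau_{D_2}$ and $w\delta_s$. The first type occurs when $e_1<0$, and $N$ is determined by
$$
N<(3e_0)^{5/2}(-5e_1)^{-3/2}\le N+1.
$$
The 2-solitons of \cite{AN} correspond to $N=1$ and $D_1<D_2$. The second type occurs when $e_1\ge0$ and gives $J(e)=e_1^2/e_0$, as found in \cite{Lau}. For $n=3$ the types are $\tau_{D_1}+N\tau_{D_2}+\tau_{D_3}$ and $\tau_D+w\delta_s$. In the last case minimizing sequences consist of one soliton and one wave train.

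\bigskip

In outline, the proof runs as follows. By \eqref{trace}, $J(e)$ is bounded below by the minimum of $m_n$ over those $\sigma\in\cM_n$ with $\bm(\sigma)=e$. This relaxed problem is not convex, because solitons come in whole numbers. However, that same integrality limits the sign changes of the difference of two competitors, and shows that a configuration of index at most $n$ is the unique minimizer. A perturbation argument shows that such a configuration exists. Next, each nonzero weak limit of translates of a minimizing sequence is a minimizer for its own constraints, and hence a multi-soliton. Subtracting it leaves a sequence associated with a configuration with fewer speeds, so we can use induction. The estimate \eqref{sharp} is proved separately, with Darboux transformations.

\section{Solutions of the Euler--Lagrange equation}\label{sec:EL}

In this section we prove Theorem \ref{unique}. Instead of integrating the equation, we use the positivity of the spectral measure of $L_u$. If $n=0$ the equation says $u=0$, so assume $n\ge1$ and $a_n=1$.

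By \eqref{mono}, the equation expresses $u^{(2n)}$ as a sum of linear terms of order at most $2n-2$ and of terms $\partial_x^\alpha\Pi$, where $\alpha\le n-1$ and $\Pi$ is a product of derivatives of $u$ of order at most $n-1$. If $u\in H^m$ with $m\ge n$, then $\Pi$ lies in the algebra $H^{m-n+1}$. Hence $u^{(2n)}\in H^{m-2n+2}$, and $u\in H^{m+2}$. It follows that $u$ is smooth and tends to zero at infinity with all its derivatives.

Define
$$
F(x,\lambda)=2\sum_{j=0}^na_j\sum_{i=-1}^{j-1}\lambda^{j-1-i}\,\nabla E_i(u)(x),\qquad R(x,\lambda)=\frac{F(x,\lambda)}{P(\lambda)}.
$$
For fixed $\lambda$ we have $F(x,\lambda)\to P(\lambda)$ as $|x|\to\infty$. For fixed $x$, $R$ is a real rational function of $\lambda$ with
\begin{equation}\label{Rinf}
R(x,\lambda)=1+2u(x)\lambda^{-1}+O(\lambda^{-2})\qquad(\lambda\to\infty).
\end{equation}
By \eqref{lenard} the following sum telescopes:
$$
-F'''+(4u-\lambda)F'+2u'F=2\sum_{j=0}^na_j\,\partial_x\nabla E_j(u)=0.
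$$
The solutions of this third-order equation are spanned by the products of two solutions of $L_uf=(\lambda/4)f$.

Let $g(x,\lambda)$ be the diagonal value of the kernel of $(L_u-\lambda/4)^{-1}$, and suppose first that $\lambda<-4\|u\|_{L^\infty}$. There are positive solutions $f_\pm$ which decay at $\pm\infty$ and, being convex, are unbounded at $\mp\infty$. Their product is a constant multiple of $g$. The Neumann series for the resolvent shows that $g$ is bounded and tends to $(-\lambda)^{-1/2}$ as $|x|\to\infty$. Since $F$ is a bounded linear combination of $f_+^2$, $f_+f_-$ and $f_-^2$, it is a multiple of $g$. Comparing limits at infinity gives
\begin{equation}\label{gR}
\sqrt{-\lambda}\,g(x,\lambda)=R(x,\lambda).
\end{equation}
By analytic continuation this holds for all nonreal $\lambda$, with the principal square root. In particular the poles of $R(x,\cdot)$ are real.

By the spectral theorem, $g(x,\lambda)=4\int(t-\lambda)^{-1}d\rho_x(t)$ for a positive measure $\rho_x$. Here $\rho_x(\{t\})=\phi(x)^2$ if $t/4$ is an eigenvalue with normalized eigenfunction $\phi$, and $\rho_x(\{t\})=0$ otherwise. So for each real $t$,
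\begin{equation}\label{vert}
\frac{(t-\lambda)R(x,\lambda)}{\sqrt{-\lambda}}\to4\rho_x(\{t\})\in[0,\infty)\qquad\text{as }\lambda=t+i\eta,\ \eta\downarrow0.
\end{equation}
Hence all poles are simple. There is no pole at $t=0$, for the left side of \eqref{vert} would then be unbounded. There is no pole at $t>0$, for the residue would be real and the limit would be nonzero and purely imaginary. At $t<0$, \eqref{vert} identifies the residue. It shows also that $P(-C)=0$ whenever $-C/4$ is a negative eigenvalue. Let $-C_i/4$, $1\le i\le M$, be these eigenvalues, with eigenfunctions $\phi_i$. We have shown that
$$
R(x,\lambda)=1-\sum_{i=1}^M\frac{4\sqrt{C_i}\,\phi_i(x)^2}{\lambda+C_i},
$$
and so $u=-2\sum_i\sqrt{C_i}\,\phi_i^2$ by \eqref{Rinf}. Eigenfunctions below the essential spectrum decay exponentially, together with their derivatives. Therefore $u$ is Schwartz.

Finally let $\lambda\to4\omega^2+i0$, where $\omega>0$ and $P(4\omega^2)\ne0$. The left side of \eqref{gR} becomes $T(\omega)$ times the product of the two Jost solutions. As $x\to+\infty$ this is $1+b(\omega)e^{2i\omega x}+o(1)$, where $b$ is the reflection coefficient. The right side tends to $1$. Hence $b\equiv0$, and $u\in S(C)$. \qed

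\section{Profile decomposition}\label{sec:prof}

We shall extract profiles one at a time, using the following three standard facts. The last is a version of the Brezis--Lieb lemma \cite{BL}.

\begin{lem}\label{bound}
If $E_0(u),\dots,E_{n-1}(u)\le A$, then $\|u\|_{H^{n-1}}\le K$ and
$$
\left|E_n(u)-\tfrac12\|u^{(n)}\|_{L^2}^2\right|\le\tfrac14\|u^{(n)}\|_{L^2}^2+K,
$$
where $K=K(n,A)$. In particular, upper bounds for $E_0,\dots,E_n$ give a bound in $H^n$.
\end{lem}

\begin{proof}
Use induction on $n$. For $n=1$ we have $|\int u^3|\lesssim\|u\|_{L^2}^{5/2}\|u'\|_{L^2}^{1/2}$. For $j=n\ge2$, at most two factors in \eqref{mono} have order $n-1$, because $\sum\alpha_i\le2n-2$. So \eqref{mono} is bounded by $\|u\|_{H^{n-1}}^d$, up to a constant.
\end{proof}

\begin{lem}\label{vanish}
If $\{r_k\}$ is bounded in $H^n$ and $\|r_k\|_{L^\infty}\to0$, then $E_j(r_k)=\frac12\|r_k^{(j)}\|_{L^2}^2+o(1)$ for $j\le n$.
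\end{lem}

\begin{proof}
By interpolation, $\|r_k^{(\alpha)}\|_{L^\infty}\to0$ for $\alpha\le n-1$. Estimate two factors of \eqref{mono} in $L^2$ and the others in $L^\infty$.
\end{proof}

\begin{lem}\label{split}
If $r_k\rightharpoonup0$ in $H^n$ and $\phi\in H^n$, then $E_j(\phi+r_k)=E_j(\phi)+E_j(r_k)+o(1)$ for $j\le n$.
\end{lem}

\begin{proof}
The quadratic cross term tends to zero by weak convergence. Every other cross term contains a product $\phi^{(\alpha)}r_k^{(\beta)}$ with $\alpha,\beta\le n-1$. Since $r_k^{(\beta)}\to0$ pointwise and boundedly, this product tends to zero in $L^2$. Estimate one more factor in $L^2$ and the rest in $L^\infty$.
\end{proof}

\section{Minimizers among the set of measures}\label{sec:mom}

The {\it counting function} $\nu(t)$ of $\sigma\in\cM$ is the number of its speeds exceeding $t>0$. The density of $\sigma$ at $\lambda=-t$ is $\frac12\sqrt t\,\nu(t)$, and
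\begin{equation}\label{count}
\nu(t)\le3m_0(\sigma)\,t^{-3/2}.
\end{equation}

\begin{lem}\label{compact}
Suppose $\sigma_k\in\cM_n$, with $m_0(\sigma_k)$ and $m_n(\sigma_k)$ bounded above. Along a subsequence, $\sigma_k$ converges weakly to some $\sigma\in\cM_n$, the counting functions converge almost everywhere, $\bm(\sigma_k)\to\bm(\sigma)$, and $m_n(\sigma)\le\liminf m_n(\sigma_k)$.

Consequently, if $u_k\in H^n$, $\bE(u_k)\to e$ and $E_n(u_k)\to e_n$, then there is $\sigma\in\cM_n$ with $\bm(\sigma)=e$ and $m_n(\sigma)\le e_n$.
\end{lem}

\begin{proof}
By \eqref{count}, the supports are bounded below uniformly in $k$. So $\int|\lambda|^n\,d\sigma_k$ is bounded, which gives the weak limit and the assertions about moments. By \eqref{count} and Helly's theorem, the counting functions converge, along a subsequence, to a nonincreasing integer-valued function, boundedly on compact subsets of $(0,\infty)$. Hence $\sigma\in\cM_n$. For the last assertion, approximate $u_k$ by Schwartz functions and use \eqref{trace}.
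\end{proof}

\begin{lem}\label{compare}
Let $\sigma^*$ be a configuration of index at most $n$. If $\sigma\in\cM_n$ and $\bm(\sigma)=\bm(\sigma^*)$, then $m_n(\sigma)\ge m_n(\sigma^*)$, with equality only if $\sigma=\sigma^*$.
\end{lem}

\begin{proof}
Write $\sigma^*$ as in \eqref{config}, and let $f=\nu-\nu^*$ be the difference of the counting functions. Put $D_0=0$, and put $D_{p+1}=\infty$ if $p$ is odd. Consider the intervals $I_l=(D_{2l-2},D_{2l})$ for $1\le l\le\lceil p/2\rceil$.

On $I_l$ the function $\nu^*$ drops by at most one, since $N_{2l-1}=1$, and $\nu$ is nonincreasing. So $f(t')\le f(t)+1$ whenever $t<t'$ in $I_l$. As $f$ is integer-valued, it cannot pass from a negative to a positive value within $I_l$. Hence there is $t_l\in[D_{2l-2},D_{2l}]$ such that $f\ge0$ on $(D_{2l-2},t_l)$ and $f\le0$ on $(t_l,D_{2l})$. If $p$ is even, we also have $f=\nu\ge0$ on $(D_p,\infty)$.

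Let $z_1\le\dots\le z_h$ be the finite terms of the list $t_1,D_2,t_2,D_4,\dots$. Then $h\le p$, and $f(t)\prod_i(z_i-t)\ge0$ for almost every $t>0$. Define
$$
P(\lambda)=\prod_{i=1}^h(\lambda+z_i)\prod_{l=1}^q(\lambda-s_l)^2.
$$
This polynomial is monic, of degree at most $n$. The measure $P\cdot(\sigma-\sigma^*)$ is nonnegative on $(-\infty,0)$ by construction. It is nonnegative on $[0,\infty)$ because $P\ge0$ there and $P(s_l)=0$.

Its total mass is $m_n(\sigma)-m_n(\sigma^*)$ if $\deg P=n$, and is zero otherwise. If the total mass is zero, then $\sigma-\sigma^*$ is carried by the zeros of $P$. A signed measure carried by at most $n$ points whose first $n$ moments vanish is zero. So either $\sigma=\sigma^*$ or $m_n(\sigma)>m_n(\sigma^*)$.
\end{proof}

\begin{lem}\label{open}
Let $\sigma$ be a configuration of index at least $n$, and let $\epsilon>0$. For every $e'$ sufficiently near $\bm(\sigma)$ there is a configuration $\sigma'$ with $\bm(\sigma')=e'$ and $|m_n(\sigma')-m_n(\sigma)|<\epsilon$.
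\end{lem}

\begin{proof}
For a polynomial $P$ put $\Phi(C)=\int P\,d\tau_C$, so that
\begin{equation}\label{Phi}
\Phi'(C)=\tfrac12\sqrt C\,P(-C).
\end{equation}
We make all of the following changes to $\sigma$ at once, each with its own small parameters. Parameters called $y$ are real, and those called $x$ are nonnegative. In each case we record the first-order change in $\int P\,d\sigma$.
\begin{enumerate}[(i)]
\item Replace each unrepeated speed $D$ by $D+y$. The change is $\Phi'(D)y$.
\item For each repeated speed $D$, replace two of its copies by $D+y\pm\sqrt x$. The change is $2\Phi'(D)y+\Phi''(D)x$.
\item Replace each atom $w\delta_s$ with $s>0$ by $(w+y)\delta_{s+y'}$. The change is $P(s)y+wP'(s)y'$.
\item Replace an atom $w\delta_0$ by $(w/2+y)\delta_x+\rho_{x'}$, where $\rho_0=(w/2)\delta_0$ and
$$
\rho_{x'}=\lfloor A\rfloor\tau_{x'}+\tau_{x'(A-\lfloor A\rfloor)^{2/3}},\qquad A=\tfrac32w\,(x')^{-3/2},
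$$
for $x'>0$ (with $\tau_0=0$). The measure $\rho_{x'}$ has mass $w/2$, and its moments are continuous in $x'$. The change is $P(0)y+\frac12wP'(0)x-\frac3{10}wP'(0)x'$.
\item Add $\sum_{l=1}^nx_l\delta_{s+l}$, where $s\ge0$ is fixed and at least as large as every $s_l$. The change is $\sum_lP(s+l)x_l$.
\end{enumerate}
This defines configurations $\sigma(\theta)$ for small $\theta$ in a cone $\Gamma=\R^a\times[0,\infty)^b$. Their moments are continuous in $\theta$, and $\bm(\sigma(\theta))=\bm(\sigma)+\mathcal A\theta+o(|\theta|)$ for a linear map $\mathcal A$.

We claim that $\mathcal A\Gamma=\R^n$. If not, this convex cone lies in a closed half-space. There is then a nonzero polynomial $P$ of degree less than $n$ for which all the above changes are nonnegative. By (iii) and (iv), $P$ vanishes to second order at each $s_l$, so
$$
P(\lambda)=Q(-\lambda)\prod_{l=1}^q(\lambda-s_l)^2
$$
for a polynomial $Q$. By (i), (ii) and \eqref{Phi}, $Q(D)=0$ at every speed and $Q'(D)\ge0$ at every repeated speed. Since $P$ cannot vanish at all $n$ points in (v), we have $Q(t_0)>0$ for some $t_0<0$.

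Let $Z(t)$ count the zeros of $Q$ in $(t_0,t]$ with multiplicity, and put $D_0=0$. We show by induction that $Z(D_{2l})\ge2l$ whenever $2l\le p$. The inductive step is clear if $D_{2l-1}<D_{2l}$. Otherwise $D=D_{2l}$ is a repeated speed, and $Z(D)\ge2l-1$. If equality held, $D$ would be a simple zero preceded by exactly $2l-2$ zeros. Then $Q$ would be positive just to the left of $D$, so $Q'(D)<0$, which is false. This completes the induction. When $p$ is odd, $D_p>D_{p-1}$ is one further zero. Thus $\deg P\ge p+2q\ge n$, a contradiction which proves the claim.

Choose $\theta_i^\pm\in\Gamma$ whose images under $\mathcal A$ are plus and minus the $i$th coordinate vector. For $z\in\R^n$ put $\theta(z)=\sum_i|z_i|\theta_i^{\operatorname{sgn}z_i}$. The map $\Psi(z)=\bm(\sigma(\theta(z)))$ is continuous near $0$, and $\Psi(z)=\bm(\sigma)+z+o(|z|)$. If $\eta$ is small and $|e'-\bm(\sigma)|\le\eta/2$, then $z\mapsto z+e'-\Psi(z)$ maps the ball $|z|\le\eta$ into itself. At a Brouwer fixed point, $\Psi(z)=e'$. Taking $\eta$ small also gives the bound on $m_n$.
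\end{proof}

\begin{prop}\label{relax}
Let $e\in\bm(\cM_n)$. There is exactly one configuration $\sigma^*$ of index at most $n$ with $\bm(\sigma^*)=e$. It is the unique minimizer of $m_n$ on $\{\sigma\in\cM_n:\bm(\sigma)=e\}$.
\end{prop}

\begin{proof}
By Lemma \ref{compare} it suffices to prove existence. By Lemma \ref{compact}, $m_n$ has a minimizer $\sigma$ on the given set. The Richter--Tchakaloff theorem (see \cite{BT}) says that a positive measure on $[0,\infty)$ with finite moments up to order $n$ shares these moments with a finite sum of point masses on $[0,\infty)$. So we may assume that the part $\mu$ of $\sigma$ is such a sum.

Suppose $\sigma$ is not a configuration of index at most $n$. Then $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ is a configuration of index at least $n+1$ and $\sigma_2\in\cM_n$. Indeed, if there are finitely many speeds we take $\sigma_1=\sigma$, and otherwise we form $\sigma_1$ from $n+1$ distinct speeds. Lemma \ref{open}, with $n+1$ in place of $n$, allows us to decrease $m_n(\sigma_1)$ without changing $\bm(\sigma_1)$. This contradicts the minimality of $\sigma$.
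\end{proof}

It remains to pass from measures back to functions.

\begin{lem}\label{realize}
If $\ind\sigma=n$ and $\epsilon>0$, there is $u\in C_c^\infty$ with $\bE(u)=\bm(\sigma)$ and $E_n(u)<m_n(\sigma)+\epsilon$.
\end{lem}

\begin{proof}
Let $\rho=\delta_1+\dots+\delta_n$. By Lemma \ref{open}, for small $t>0$ there is a configuration $\sigma'$ with
$$
\bm(\sigma')+t\,\bm(\rho)=\bm(\sigma),\qquad m_n(\sigma')+2t\,m_n(\rho)<m_n(\sigma)+\epsilon.
$$
For $w\in[0,2t]^n$ put $\sigma(w)=\sigma'+\sum_lw_l\delta_l$.

Fix $\chi\in C_c^\infty$ equal to $1$ near the origin, and let $R$ be large. To a speed $C$ associate the function $\chi(x/R)\psi(x)$, with $\psi\in S(C)$ a fixed single soliton. To an atom $a\delta_s$ associate
$$
c_s\sqrt{a/R}\ \chi(x/R)\cos(\sqrt s\,x),
$$
with $c_s$ chosen so that $E_0$ of this function tends to $a$ as $R\to\infty$. The values of $E_j$ on these functions tend to $m_j(\tau_C)$ and $as^j$ respectively. The second limit follows from Lemma \ref{vanish}, and is uniform for bounded $a$.

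Let $u_{R,w}$ be a sum of translates, with disjoint supports, of the functions associated with the terms of $\sigma(w)$. For $j\le n$, the quantity $E_j(u_{R,w})$ is continuous in $w$ and tends uniformly to $m_j(\sigma(w))$. The affine map $w\mapsto\bm(\sigma(w))$ is invertible and sends the center of the cube to $\bm(\sigma)$. By Brouwer's theorem, for large $R$ there is a $w$ in the cube with $\bE(u_{R,w})=\bm(\sigma)$. For large $R$ the bound on $E_n$ holds as well.
\end{proof}

\section{Adding and removing solitons}\label{sec:add}

Let $v$ be Schwartz, and let $\kappa>0$ be such that $L_v+\kappa^2$ is positive definite. Let $G(x,x')$ be the kernel of $(L_v+\kappa^2)^{-1}$. For $y\in\R$ put
$$
g(x)=G(x,x),\qquad\theta(x)=\int_y^x\frac{dx'}{2g(x')}.
$$
If $f_\pm$ are positive solutions of $(L_v+\kappa^2)f=0$ which decay at $\pm\infty$ and have Wronskian one, then $g=f_+f_-$ and $(\log(f_-/f_+))'=1/g$. So $f_\pm$ are multiples of $\sqrt g\,e^{\mp\theta}$, and
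\begin{equation}\label{G}
G(x,x')=\sqrt{g(x)g(x')}\,e^{-|\theta(x)-\theta(x')|}.
\end{equation}
The positive solutions growing at both ends are the positive multiples of $\sqrt g\cosh\theta$, as $y$ varies. The corresponding Darboux transform $v-2(\log(\sqrt g\cosh\theta))''$ is
\begin{equation}\label{B}
B(v,\kappa,y)=v-(\log g)''-2\theta''\tanh\theta-2(\theta')^2\sech^2\theta.
\end{equation}

We use the classical properties of this transform \cite{Cr}, \cite[Section 3]{DT}. The function $B(v,\kappa,y)$ is Schwartz. It has the same $|T|$ as $v$, and its eigenvalues are those of $v$ together with $-\kappa^2$. Thus
\begin{equation}\label{addone}
\sigma_{B(v,\kappa,y)}=\sigma_v+\tau_{4\kappa^2}.
\end{equation}
Conversely, every Schwartz function whose lowest eigenvalue is $-\kappa^2$ equals $B(v,\kappa,y)$ for some such $v$ and $y$.

\begin{lem}\label{lip}
Fix $A>1$. Suppose that $(v,\kappa)$ and $(\tilde v,\tilde\kappa)$ both satisfy
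$$
\|v\|_{H^n}\le A,\qquad A^{-1}\le\kappa\le A,\qquad L_v+\kappa^2\ge A^{-1}.
$$
Then, with a constant depending only on $n$ and $A$,
$$
\|B(v,\kappa,y)-B(\tilde v,\tilde\kappa,y)\|_{H^n}\lesssim\eta:=\|v-\tilde v\|_{H^n}+|\kappa-\tilde\kappa|.
$$
\end{lem}

\begin{proof}
The quadratic form of $L_v+\kappa^2$ is uniformly equivalent to the squared $H^1$ norm. So $g$ is bounded above and below by positive constants. By \eqref{G}, $G(x,x')\lesssim e^{-c|x-x'|}$, where $c>0$ denotes a constant that may decrease from line to line. The resolvent identity gives $\|g-\tilde g\|_{L^\infty}\lesssim\eta$, and then \eqref{G} gives
$$
|G(x,x')^2-\tilde G(x,x')^2|\lesssim\eta\,e^{-c|x-x'|}.
$$
Translating $v$ translates $g$, so the resolvent identity also gives
$$
g'(x)=-\int G(x,x')^2v'(x')\,dx'.
$$
By Young's inequality, $\|g'\|_{L^2}\lesssim1$ and $\|g'-\tilde g'\|_{L^2}\lesssim\eta$. Using the equation $g'''=4(v+\kappa^2)g'+2v'g$ repeatedly, we obtain
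$$
\|g'\|_{H^{n+1}}\lesssim1,\qquad\|g'-\tilde g'\|_{H^{n+1}}\lesssim\eta.
$$

Hence $(\log g)''$ and $\theta''$ are bounded in $H^n$, $\theta'$ is bounded in $W^{n,\infty}$, and the corresponding differences are $O(\eta)$ in these norms. The functions $\theta$ and $\tilde\theta$ have the same sign, have modulus at least $c|x-y|$, and differ by $O(\eta|x-y|)$. It follows that $\sech^2\theta$ and its first $n$ derivatives are $O(e^{-c|x-y|})$. It follows also that $\tanh\theta-\tanh\tilde\theta$ and $\sech^2\theta-\sech^2\tilde\theta$, with their first $n$ derivatives, are $O(\eta e^{-c|x-y|})$. Inserting these bounds in \eqref{B} proves the lemma.
\end{proof}

\begin{prop}\label{quant}
Let $S=S(C_1,\dots,C_M)$ with $M\le n$, and let $\sigma=\sum_i\tau_{C_i}$. Define
$$
P(\lambda)=(\lambda+1)^{n-M}\prod_{i=1}^M(\lambda+C_i)=\sum_{j=0}^na_j\lambda^j,
$$
$$
\Lambda(u)=\sum_{j=0}^na_j\big(E_j(u)-m_j(\sigma)\big),\qquad\Delta(u)=|\bE(u)-\bm(\sigma)|.
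$$
There are $\delta,K>0$ such that, for $u\in H^n$,
\begin{align}
K^{-1}d(u,S)^2&\le\Lambda(u)+K\Delta(u)^2&&\text{if }\max_{j\le n}|E_j(u)-m_j(\sigma)|<\delta,\label{low}\\
|\Lambda(u)|+\Delta(u)^2&\le K\,d(u,S)^2&&\text{if }d(u,S)\le1.\label{up}
\end{align}
\end{prop}

\begin{proof}
By continuity it is enough to prove \eqref{low} for Schwartz $u$. We write $o(1)$ for quantities tending to zero with $\delta$, uniformly in $u$. By Lemmas \ref{compact} and \ref{compare}, the counting function of $\sigma_u$ tends to that of $\sigma$ at its points of continuity as $\delta\to0$. So $\sigma_u$ has $M$ speeds $\tilde C_i=C_i+o(1)$, and its other speeds are $o(1)$.

Put $\kappa_i=\sqrt{C_i}/2$ and $\tilde\kappa_i=\tilde C_i^{1/2}/2$. Removing the lowest eigenvalue $M$ times, we obtain Schwartz functions $v_0,\dots,v_M=u$ and points $y_i$ with $v_i=B(v_{i-1},\tilde\kappa_i,y_i)$. By \eqref{trace} and \eqref{addone},
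\begin{equation}\label{Ev}
E_j(v_i)=E_j(u)-\sum_{l>i}m_j(\tau_{\tilde C_l}).
\end{equation}
By Lemma \ref{bound} the $v_i$ are bounded in $H^n$. Also $E_j(v_0)=o(1)$ for $j\le n$. The case $j=0$ and interpolation give $\|v_0\|_{L^\infty}=o(1)$, and then Lemma \ref{vanish} gives $\|v_0\|_{H^n}=o(1)$.

Now put $\psi_0=0$ and $\psi_i=B(\psi_{i-1},\kappa_i,y_i)$, so that $\psi_M\in S$. Because the $C_i$ are distinct and positive, the pairs $(v_{i-1},\tilde\kappa_i)$ and $(\psi_{i-1},\kappa_i)$ satisfy the hypotheses of Lemma \ref{lip} with a fixed $A$. Applying that lemma $M$ times gives
\begin{equation}\label{dist}
d(u,S)\lesssim\|v_0\|_{H^n}+|\tilde C-C|.
\end{equation}
The map $C\mapsto(\sum_im_j(\tau_{C_i}))_{j<M}$ has the invertible Jacobian matrix $(\frac12\sqrt{C_i}(-C_i)^j)$. So \eqref{Ev} implies
\begin{equation}\label{speeds}
|\tilde C-C|\lesssim\Delta(u)+\|v_0\|_{H^n}^2.
\end{equation}
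Let $\Phi(C)=\int P\,d\tau_C$. Then $\Phi'(C_i)=0$ by \eqref{Phi}. Since all $a_j$ are positive and $v_0$ is small, there are $c,K'>0$ with
$$
\Lambda(u)=\sum_ja_jE_j(v_0)+\sum_i\big(\Phi(\tilde C_i)-\Phi(C_i)\big)\ge c\|v_0\|_{H^n}^2-K'|\tilde C-C|^2.
$$
We insert \eqref{speeds} and absorb the term $\|v_0\|_{H^n}^4$. Together with \eqref{dist} and \eqref{speeds}, this gives \eqref{low}.

The set $S$ is bounded in $H^n$ by Lemma \ref{bound}, so $\Delta(u)\lesssim d(u,S)$ when $d(u,S)\le1$. For $\psi\in S$ we have $\Lambda(\psi)=0$, while \eqref{low} gives $\Lambda(\psi+h)\ge-K''\|h\|_{H^n}^2$ for small $h$. Hence $\nabla\Lambda(\psi)=0$, and \eqref{up} follows from Taylor's formula.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Lemmas \ref{compact} and \ref{compare} give the following lower bound. If $u\in H^n$ and $\sigma$ is a configuration, then
\begin{equation}\label{lower}
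\ind\sigma\le n\ \text{ and }\ \bE(u)=\bm(\sigma)\quad\Longrightarrow\quad E_n(u)\ge m_n(\sigma).
\end{equation}

{\bf Proof of Proposition \ref{feas}.} Injectivity follows from Lemma \ref{compare}. If $\ind\sigma=n$, then $\bm(\sigma)\in\Sigma_n$ by Lemma \ref{realize}. If $\sigma$ is simple, then $\bm(\sigma)$ is attained by a multi-soliton.

Conversely, let $e=\bE(u)$ with $u\in H^n$. By Lemma \ref{compact} and Proposition \ref{relax}, $e=\bm(\sigma)$ for a configuration $\sigma$ of index at most $n$. Suppose that the index is less than $n$. If $n=1$, then $\sigma=0$, which is simple. If $n\ge2$, then $E_{n-1}(u)=m_{n-1}(\sigma)$, and \eqref{lower} with $n-1$ in place of $n$ shows that $u$ is a minimizer for the problem of order $n-1$. By Corollary \ref{minsol}, $u$ is a multi-soliton with fewer than $n$ speeds. By injectivity $\sigma=\sigma_u$, which is simple. \qed

\begin{prop}\label{seq}
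Let $\sigma$ be a configuration of index at most $n$. A sequence $\{u_k\}$ in $H^n$ resolves into $\sigma$ if and only if $E_j(u_k)\to m_j(\sigma)$ for $0\le j\le n$.
\end{prop}

\begin{proof}
Suppose $u_k$ has the form given in Definition \ref{resolve}. By (b), $\{r_k\}$ is bounded in $H^n$, and all sequences of translates of $r_k$ tend weakly to zero. Applying Lemma \ref{split} at each $x_k^i$ in turn, and then Lemma \ref{vanish}, we get
$$
E_j(u_k)=\sum_iE_j(\psi^i)+\tfrac12\|r_k^{(j)}\|_{L^2}^2+o(1)=m_j(\sigma)+o(1).
$$
Since every subsequence has such a further subsequence, the whole sequence of values converges.

For the converse we use induction on the number of speeds of $\sigma$, counted with multiplicity, and pass to subsequences freely. By Lemma \ref{bound}, $\{u_k\}$ is bounded in $H^n$. There are two cases.

{\it Case I: $\|u_k\|_{L^\infty}\to0$.} Let $\mu_k\in\cM_n$ be the image of $\frac12|\hat u_k|^2d\xi$ under $\xi\mapsto\xi^2$. By Lemma \ref{vanish}, $m_j(\mu_k)\to m_j(\sigma)$ for $j\le n$. By Lemmas \ref{compact} and \ref{compare}, $\mu_k\to\sigma$ weakly. In particular $\sigma$ has no speeds. Weak convergence and convergence of the $n$th moments imply (b) with $r_k=u_k$, so the conclusion holds with $I=0$.

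{\it Case II: $|u_k(x_k)|\ge c>0$ for some points $x_k$.} We may assume that $u_k(\cdot+x_k)\rightharpoonup\phi$ in $H^n$, and then $\phi(0)\ne0$. Put $u_k^*=u_k-\phi(\cdot-x_k)$. By Lemma \ref{split},
\begin{equation}\label{rest}
E_j(u_k^*)\to m_j(\sigma)-E_j(\phi),\qquad j\le n.
\end{equation}
Lemma \ref{compact} provides $\sigma^*\in\cM_n$ with
$$
\bm(\sigma^*)=\bm(\sigma)-\bE(\phi),\qquad m_n(\sigma^*)\le m_n(\sigma)-E_n(\phi).
$$

Let $h\in H^n$ satisfy $\bE(h)=\bE(\phi)$. By Lemma \ref{compact} there is $\rho\in\cM_n$ with $\bm(\rho)=\bE(\phi)$ and $m_n(\rho)\le E_n(h)$. Lemma \ref{compare}, applied to $\rho+\sigma^*$, gives
$$
m_n(\sigma)\le m_n(\rho)+m_n(\sigma^*)\le E_n(h)+m_n(\sigma)-E_n(\phi).
$$
So $\phi$ is a minimizer for $J(\bE(\phi))$. By Corollary \ref{minsol} it is a nonzero multi-soliton.

Now $\sigma_\phi+\sigma^*$ has the same first $n$ moments as $\sigma$, and its $n$th moment is no larger. By Lemma \ref{compare},
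$$
\sigma=\sigma_\phi+\sigma^*.
$$
Thus $\sigma^*$ is a configuration with the same atoms as $\sigma$ and fewer speeds. (In particular, Case II cannot occur if $\sigma$ has no speeds, which starts the induction.) The measure $\sigma^*$ minimizes $m_n$ among elements of $\cM_n$ with the same $\bm$, since otherwise we could lower $m_n(\sigma)$. So $\ind\sigma^*\le n$ by Proposition \ref{relax}.

By \eqref{rest}, $E_j(u_k^*)\to m_j(\sigma^*)$ for $j\le n$. The inductive hypothesis therefore gives $u_k^*=\sum_i\psi^i(\cdot-x_k^i)+r_k$ as in Definition \ref{resolve}. Finally $|x_k-x_k^i|\to\infty$ for each $i$. Otherwise a subsequence of $u_k^*(\cdot+x_k)$ would tend weakly to a translate of $\psi^i$, whereas its weak limit is zero. Adding the profile $\phi(\cdot-x_k)$ gives the required form for $u_k$.
\end{proof}

{\bf Proof of part 1 of Theorem \ref{main}.} By \eqref{lower}, $J(e)\ge m_n(\sigma_e)$. The reverse inequality follows from Lemma \ref{realize} if $\ind\sigma_e=n$, and by testing with a multi-soliton if $\sigma_e$ is simple. The description of minimizing sequences is now Proposition \ref{seq}.

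\bigskip

{\bf Proof of parts 2 and 3 of Theorem \ref{main}.} If $u$ is a minimizer, then by Corollary \ref{minsol} it is a multi-soliton and $\sigma_u$ is simple of index at most $n$. Hence $\sigma_e=\sigma_u$. This proves part 3. It also shows that, in part 2, every minimizer lies in $S$. Conversely, every element of $S$ is a minimizer, by \eqref{trace} and part 1. Minimizing sequences converge to $S$ by \eqref{low}.

Suppose now that $\bE(u)=e$. In Proposition \ref{quant} we then have $\Delta(u)=0$ and $\Lambda(u)=E_n(u)-J(e)\ge0$. Lemma \ref{bound} gives
$$
1+\Lambda(u)\lesssim1+\|u\|_{H^n}^2\lesssim1+\Lambda(u),
$$
and $S$ is bounded. The left inequality in \eqref{sharp} follows from \eqref{low} if $\Lambda(u)<\delta$, and from these bounds otherwise. The right inequality follows from \eqref{up} if $d(u,S)\le1$, and from these bounds otherwise. \qed

\bigskip

{\it Remark.} When $S$ consists of $n$-solitons, Lemma \ref{realize} gives minimizing sequences outside $S$ which satisfy the constraints exactly. So the exponent $2$ in the lower bound of \eqref{sharp} cannot be decreased.

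\bigskip

{\bf Proof of Corollary \ref{stab}.} If $d(u(0),S)$ is small, then the hypothesis of \eqref{low} holds at time zero, and hence at all times by conservation. Since $\Lambda$ and $\Delta$ are conserved, \eqref{low} and \eqref{up} give
$$
d(u(t),S)^2\lesssim|\Lambda(u(0))|+\Delta(u(0))^2\lesssim d(u(0),S)^2.
$$
This proves part 1. Part 2 follows from Proposition \ref{seq} and the conservation of $E_0,\dots,E_n$. \qed

\end{document}
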